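\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title[Radial centers and dual quermassintegrals]
{Uniqueness of radial centers and the Brunn-Minkowski inequality for planar dual quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moszy\'nska \cite{Mos} and O'Hara \cite{OH} introduced radial centers, the extremal points of the Riesz potentials of a convex body. Their uniqueness has been open for orders $1<q<n+1$. We prove it for all planar convex bodies, and for convex bodies of revolution in every dimension. We then answer the planar case of a question of Sadovsky and Zhang \cite{SZ}: for $1<q<2$, the Brunn-Minkowski inequality for the $q$-th dual quermassintegral holds without symmetry whenever the sum has its radial center at the origin. The case $0<q\leq1$ was proved by Wang and Zhou \cite{WZ}. Our inequality gives existence, uniqueness and continuity of the solution to the planar $L_1$ dual Minkowski problem for measures with barycenter at the origin. Finally, we show that in high dimensions the centroid is not an admissible position for any $q>1$.
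\end{abstract}

\section{Introduction}

We work in $\R^n$, $n\geq2$, with origin $o$, unit ball $B$ and unit sphere $S^{n-1}$. The class of convex bodies (compact convex sets having interior points) is written $\K^n$, and $\K^n_o$ consists of those $K$ with $o\in\inte K$. For $q>0$, Lutwak's $q$-th dual quermassintegral of $K\in\K^n_o$ is
\begin{align}\label{dq}
\tV_q(K)=\frac1n\int_{S^{n-1}}\rho_K^q(u)\,du=\frac qn\int_K|x|^{q-n}dx,
\end{align}
where $\rho_K$ is the radial function. Unless $q=n$, it depends on the position of the origin, and this dependence is described by a Riesz potential. Put
\begin{align*}
U_q(K,z)=\int_Kk_q(|x-z|)\,dx,\qquad
k_q(r)=\frac{r^{q-n}-1}{n-q}\ \ (q\neq n),\qquad k_n(r)=-\log r.
\end{align*}
A maximum point of $U_q(K,\cdot)$ is called a \emph{radial center of order $q$} of $K$. It maximizes $\tV_q(K-z)$ if $q<n$ and minimizes it if $q>n$. Order $2$ corresponds to the Newtonian potential (the logarithmic one in the plane), order $n+1$ to the geometric median, and order $n+2$ to the centroid.

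These centers were studied by Moszy\'nska \cite{Mos}, by Herburt, Moszy\'nska and Peradzy\'nski \cite{HMP}, and by O'Hara \cite{OH}, who also defined them for $q\leq0$. A convex body has only one radial center when $q\leq1$ and when $q\geq n+1$. The remaining orders were left open.

\vskip 0.2cm
\noindent{\bf The uniqueness problem for radial centers} \cite{OH}:
\emph{Does every convex body in $\R^n$ have exactly one radial center of order $q$ when $1<q<n+1$?}
\vskip 0.2cm

Sakata \cite{Sak} gave sufficient conditions covering certain triangles and certain axially symmetric bodies. As far as we know, the problem has remained open even in the plane.

The same threshold $q=1$ appears in the Brunn-Minkowski inequality
\begin{align}\label{BM}
\tV_q(K+L)^{\frac1q}\geq\tV_q(K)^{\frac1q}+\tV_q(L)^{\frac1q}.
\end{align}

\begin{theoremalph}[\cite{WZ}, see also \cite{XZ}]\label{thmA}
If $0<q\leq1$ and $K,L\in\K_o^n$, then \eqref{BM} holds, with equality only for dilates.
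\end{theoremalph}

The proof of Wang and Zhou has two steps. The radial sum is contained in the Minkowski sum, that is,
\begin{align}\label{incl}
\rho_{K+L}\geq\rho_K+\rho_L,
\end{align}
and Minkowski's inequality for integrals is then applied to the right side. For $q>1$ the second step goes in the wrong direction.

For origin-symmetric bodies, \eqref{BM} is now well understood. Sadovsky and Zhang \cite{SZ} proved it for $0<q\leq n$, as conjectured by Lutwak. Li, Wan and Zhang \cite{LWZ} proved it for $q=n+2$ and disproved it for $q>n+2$. The range $n<q<n+2$ is completed in \cite{ADM}, and Tao \cite{Tao} treated the planar $L_p$ inequalities. For $1<q<n$, symmetry cannot simply be dropped (see Section \ref{counter}), and Sadovsky and Zhang raised the following question.

\vskip 0.2cm
\noindent{\bf The position problem} \cite{SZ}:
\emph{Is \eqref{BM} valid for arbitrary convex bodies once they are suitably positioned?}
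\vskip 0.2cm

A precedent for $q=n+2$ is Hadwiger's inequality \cite{Had} for the moment of inertia about the centroid. We know of no earlier result for arbitrary bodies when $1<q<n$.

In this paper we solve both problems in the plane. Our first result is as follows.

\begin{thm}\label{main1}
Let $q>1$. If $K$ is a convex body in $\R^2$, or a convex body of revolution in $\R^n$, then $U_q(K,\cdot)$ has exactly one critical point. This point lies in $\inte K$ and is the unique radial center of order $q$.
\end{thm}

Together with the known case $q\leq1$, this shows that a planar convex body has a unique radial center of every order.

Next, we compute the second variation, one term of which corresponds to the gap in \eqref{incl}. At the radial center, this gap outweighs the loss in Minkowski's inequality for integrals.

\begin{thm}\label{main2}
Let $1<q<2$ and $K,L\in\K_o^2$. If the radial center of order $q$ of $K+L$ is the origin, then \eqref{BM} holds, with equality if and only if $K$ and $L$ are dilates.
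\end{thm}

Any two planar convex bodies have translates in this position: write the center of $K+L$ as $x+y$ with $x\in\inte K$, $y\in\inte L$, and pass to $K-x$ and $L-y$. Theorem \ref{thmA} and the classical case $q=2$ cover the rest of the range $0<q\leq2$.

As in \cite{WZ}, the inequality leads to a Minkowski-type inequality, and from there to uniqueness and continuity for the measures $\tC_{p,q}$ of Lutwak, Yang and Zhang \cite{LYZ}. The results of \cite{WZ} require $p>q$. The next theorem concerns $p=1<q$ and needs no evenness. Let $\mathcal M$ be the set of finite Borel measures $\mu$ on $S^1$ which satisfy $\int v\,d\mu(v)=o$ and are not concentrated on a pair of antipodal points.

\begin{thm}\label{main3}
Let $1<q<2$. For each $\mu\in\mathcal M$ there is exactly one $K_\mu\in\K_o^2$ with $\tC_{1,q}(K_\mu,\cdot)=\mu$. If $\mu_i\to\mu$ weakly in $\mathcal M$, then $K_{\mu_i}\to K_\mu$ in the Hausdorff metric.
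\end{thm}

Liu, Sun and Xiong \cite{LSX} recently proved the logarithmic Brunn-Minkowski inequality for bodies with centroid at the origin. This suggests the centroid as an answer to the position problem, but it is not one. Write $c(K)$ for the centroid of $K$.

\begin{thm}\label{main4}
Let $q>1$. For all sufficiently large $n$ there are $K,L\in\K_o^n$ with $c(K)=c(L)=o$ such that
\begin{align*}
\tV_q(K+L-z)^{\frac1q}<\tV_q(K)^{\frac1q}+\tV_q(L)^{\frac1q}
\end{align*}
both for $z=o$ and for $z=c(K+L)$.
\end{thm}

We do not settle either problem for general convex bodies when $n\geq3$, since our proofs use the cyclic order of the circle. Also, Theorem \ref{main2} centers the sum, and we do not decide whether it suffices to center $K$ and $L$ separately.

\section{Preliminaries}

Our reference for convex bodies is \cite{Sch}. We write $h_K$ for the support function, $S_K$ for the surface area measure, $\nu$ for the outer unit normal and $V$ for volume. If $K\in\K_o^n$ and $K^*$ is its polar body, then $1/\rho_K=h_{K^*}$. For almost every $u\in S^{n-1}$, the normal $\alpha_K(u)$ of $K$ at $\rho_K(u)u$ is unique, and
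\begin{align*}
y_K(u)=\frac{\alpha_K(u)}{h_K(\alpha_K(u))}
\end{align*}
is the unique point of $K^*$ with outer normal $u$. For bounded Borel $f$,
\begin{align}\label{polar}
\int_{\partial K}f(x)\,(x\cdot\nu)\,d\mathcal H^{n-1}(x)=\int_{S^{n-1}}f(\rho_K(u)u)\rho_K^n(u)\,du.
\end{align}

The $L_1$ dual curvature measure of $K\in\K_o^n$ and the corresponding mixed volume are
\begin{align*}
\tC_{1,q}(K,\omega)=\frac1n\int_{\nu^{-1}(\omega)}|x|^{q-n}d\mathcal H^{n-1}(x),\qquad
\tV_{1,q}(K,L)=\int_{S^{n-1}}h_L\,d\tC_{1,q}(K,\cdot).
\end{align*}
The measure is homogeneous of degree $q-1$ in $K$, and $\tV_{1,q}(K,K)=\tV_q(K)$. For a positive continuous function $h$ on $S^{n-1}$, let $[h]=\{x:x\cdot v\leq h(v)\text{ for all }v\}$ be its Wulff shape.

\begin{lem}[\cite{HLYZ,LYZ}]\label{var}
Let $q\neq0$. The map $K\mapsto\tC_{1,q}(K,\cdot)$ is weakly continuous on $\K_o^n$. For $K\in\K_o^n$ and $f\in C(S^{n-1})$,
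\begin{align*}
\frac{d}{dt}\Big|_{t=0}\tV_q([h_K+tf])=q\int_{S^{n-1}}f\,d\tC_{1,q}(K,\cdot).
\end{align*}
\end{lem}

The function $U_q$ is continuous in $(K,z)$. Replacing $z\notin K$ by its nearest point in $K$ decreases all the distances $|x-z|$, so radial centers exist and belong to $K$.

\begin{lem}\label{deriv}
Let $q>1$, $K\in\K^n$ and $U=U_q(K,\cdot)$. Then $U$ is $C^1$ on $\R^n$ and smooth in $\inte K$. If $|\xi|=1$ and $z\cdot\xi\geq h_K(\xi)$, then $\nabla U(z)\cdot\xi<0$. In particular, all critical points lie in $\inte K$. If $K\in\K_o^n$, then
\begin{gather}
\nabla U(o)=\frac1{q-1}\int_{S^{n-1}}\rho_K^{q-1}(u)\,u\,du,\qquad
(q-n)\nabla U(o)=n\int_{S^{n-1}}v\,d\tC_{1,q}(K,v),\label{grad}\\
-\nabla^2U(o)=\int_{S^{n-1}}\rho_K^{q-1}(u)\,y_K(u)\otimes u\,du.\label{hess}
\end{gather}
\end{lem}

\begin{proof}
Since $k_q'(r)=-r^{q-n-1}$ and $|x|^{q-n-1}$ is locally integrable, $U$ is $C^1$ and
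\begin{align*}
\nabla U(z)=\int_K|x-z|^{q-n-2}(x-z)\,dx.
\end{align*}
This gives the sign of $\nabla U(z)\cdot\xi$ and, in polar coordinates, the first formula in \eqref{grad}. For $z\in\inte K$, the divergence theorem yields
\begin{align*}
\nabla U(z)=-\int_{\partial K}k_q(|x-z|)\,\nu\,d\mathcal H^{n-1}(x),
\end{align*}
which is smooth in $z$. As $\int_{\partial K}\nu\,d\mathcal H^{n-1}=o$, the second formula in \eqref{grad} follows. Differentiating once more gives
$-\nabla^2U(o)=\int_{\partial K}|x|^{q-n-2}\,\nu\otimes x\,d\mathcal H^{n-1}$, and \eqref{polar} turns this into \eqref{hess}.
\end{proof}

In the plane we put $u(\theta)=(\cos\theta,\sin\theta)$ and regard functions on $S^1$ as $2\pi$-periodic functions of $\theta$. Integrals in $\theta$ are over one period. For $K\in\K_o^2$ let
\begin{align*}
g(\theta)=1/\rho_K(u(\theta))=h_{K^*}(u(\theta)).
\end{align*}
Then $g$ is Lipschitz, $g''+g$ is a nonnegative measure, and $y_K=gu+g'u'$ almost everywhere. If $aB\subseteq K\subseteq bB$, then $|g'/g|\leq b/a$.

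\section{Uniqueness}

In this section we prove Theorem \ref{main1} by showing that every critical point is a local maximum.

\begin{lem}\label{negdef}
Let $q>1$ and $K\in\K^2$. At each critical point of $U_q(K,\cdot)$, the Hessian is negative definite.
\end{lem}

\begin{proof}
We may assume that the critical point is $o$. Put $m=\rho_K^{q-1}$ and $y=y_K$. By \eqref{grad}, $\int mu\,d\theta=o$. By \eqref{hess}, the matrix $T=\int m\,y\otimes u\,d\theta$ is minus the Hessian, so it is symmetric. Its trace is $\int mg\,d\theta>0$. It remains to prove $\det T>0$.

Let $\hat u=(1,u)$ and $\hat y=(1,y)$, which are vectors in $\R^3$. The first row of the matrix $\int m\,\hat y\otimes\hat u\,d\theta$ is $(\int m\,d\theta,0,0)$, so its determinant equals $\det T\int m\,d\theta$. By Andr\'eief's identity (the continuous Cauchy-Binet formula), this determinant also equals
\begin{align*}
\frac16\iiint\det\big(\hat y(\theta_1),\hat y(\theta_2),\hat y(\theta_3)\big)
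\det\big(\hat u(\theta_1),\hat u(\theta_2),\hat u(\theta_3)\big)\prod_{i=1}^3m(\theta_i)\,d\theta_i.
\end{align*}
The two determinants are twice the signed areas of the triangles with vertices $y(\theta_i)$ and $u(\theta_i)$. As $u$ goes around the circle, $y$ goes monotonically around the convex curve $\partial K^*$ in the same sense. Hence the integrand is nonnegative.

The second determinant is nonzero almost everywhere. The first is nonzero on a set of positive measure. Otherwise almost all $y(\theta)$ would lie on one line, which is impossible because $K^*$ is their closed convex hull. Thus $\det T>0$.
\end{proof}

\begin{lem}\label{rev}
Let $q>1$, and let $K\in\K^n$ be invariant under all orthogonal maps that fix the $x_n$-axis pointwise. Then $U=U_q(K,\cdot)$ has exactly one critical point.
\end{lem}

\begin{proof}
The chords of $K$ parallel to $e_1$ have the form $[-a(x'),a(x')]\times\{x'\}$. If $z=(z_1,z')$ with $z_1>0$, then integration along these chords gives
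\begin{align*}
\partial_1U(z)=\int\Big(k_q\big(|(a+z_1,x'-z')|\big)-k_q\big(|(a-z_1,x'-z')|\big)\Big)dx'<0.
\end{align*}
By symmetry, the critical points of $U$ are therefore exactly the critical points of its restriction to the axis.

Suppose that one of them is $o$, so that $\int\rho_K^{q-1}u_n\,du=0$. Since $K^*$ is a body of revolution, $y_K(u)\cdot e_n$ is a nonconstant nondecreasing function of $u_n$. Choose $c$ between its one-sided limits at $u_n=0$. By \eqref{hess},
\begin{align*}
-\partial_{nn}U(o)=\int_{S^{n-1}}\rho_K^{q-1}(u)\,u_n\,\big(y_K(u)\cdot e_n-c\big)\,du>0.
\end{align*}
So each critical point of the restriction is a strict local maximum, and there cannot be two of them. There is at least one, because radial centers exist.
\end{proof}

We return to Theorem \ref{main1}.

\begin{thm}\label{unique}
Let $q>1$. If $K\in\K^2$, or if $K\in\K^n$ is a body of revolution, then $U_q(K,\cdot)$ has exactly one critical point, and it lies in $\inte K$.
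\end{thm}

\begin{proof}
By Lemmas \ref{deriv} and \ref{rev}, only the planar case remains. Fix $z_0\in\inte K$. If $z\in\partial K$ and $\xi$ is an outer normal at $z$, then both $-\nabla U_q(K,z)$ and $z-z_0$ have positive inner product with $\xi$. The linear homotopy between these two fields does not vanish on $\partial K$, so $-\nabla U_q(K,\cdot)$ has degree $1$ on $K$. By Lemma \ref{negdef}, each of its zeros is isolated and has index $+1$. Hence there is exactly one zero.
\end{proof}

Denote the radial center of $K\in\K^2$ by $z_q(K)$. The continuity of $U_q$ and the uniqueness of its maximum point give the following.

\begin{cor}\label{cont}
For $q>1$, the map $K\mapsto z_q(K)$ is continuous on $\K^2$. Consequently $K\mapsto K-z_q(K)$ maps compact subsets of $\K^2$ onto compact subsets of $\K_o^2$.
\end{cor}

\section{Inequalities}

In this section $n=2$, $1<q<2$ and $p=q-1\in(0,1)$. We call $K$ \emph{centered} if $z_q(K)=o$. By \eqref{grad} and Theorem \ref{unique}, for $K\in\K_o^2$,
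\begin{align}\label{centered}
K\text{ is centered}\iff\int g^{-p}u\,d\theta=o\iff\int_{S^1}v\,d\tC_{1,q}(K,v)=o.
\end{align}
For $K\in\K^2$ put
\begin{align*}
F(K)=\max_{z\in\inte K}\tV_q(K-z)^{\frac1q}=\tV_q(K-z_q(K))^{\frac1q}.
\end{align*}
This functional is continuous, translation invariant and homogeneous of degree $1$. A body is called \emph{smooth} if its boundary is $C^\infty$ with positive curvature.

The inclusion \eqref{incl} says that the radial function is concave along Minkowski combinations. The first lemma measures this concavity.

\begin{lem}\label{gap}
Let $M\in\K_o^2$ be smooth, $g=1/\rho_M$ and $\eta\in C^\infty(S^1)$. For small $|s|$, let $M_s$ have support function $h_M+s\eta$. With $\phi=(\eta/h_M)\circ\alpha_M$, we have at $s=0$
\begin{align}\label{rho2}
\partial_s\rho_{M_s}=\rho_M\phi,\qquad
\partial_s^2\rho_{M_s}=-\rho_M\frac{g\,\phi'^2}{g''+g}.
\end{align}
Consequently, if $\bar\phi$ is the mean of $\phi$ with respect to $g^{-q}d\theta$, then
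\begin{align}\label{second}
\frac{d^2}{ds^2}\Big|_{s=0}\tV_q(M_s)^{\frac1q}=\frac12\tV_q(M)^{\frac1q-1}(pN-E),
\end{align}
where
\begin{align*}
N=\int g^{-q}(\phi-\bar\phi)^2d\theta,\qquad E=\int\frac{g^{-p}\phi'^2}{g''+g}\,d\theta.
\end{align*}
\end{lem}

\begin{proof}
Fix $\theta$, and parametrize the normals as $v=\alpha_M(u(\vartheta))$. Then
\begin{align*}
\frac1{\rho_{M_s}(\theta)}=\max_v\frac{u(\theta)\cdot v}{h_M(v)+s\eta(v)}=\max_\vartheta\frac{\gamma(\vartheta)}{1+s\phi(\vartheta)},
\end{align*}
where $\gamma(\vartheta)=u(\theta)\cdot y_M(u(\vartheta))$. We have $\gamma(\theta)=g(\theta)$ and $\gamma'(\vartheta)=(g''+g)(\vartheta)\sin(\theta-\vartheta)$. So $\gamma$ has a unique and nondegenerate maximum at $\vartheta=\theta$. Writing $\vartheta=\theta+x$, we get
\begin{align*}
\frac{\rho_{M_s}(\theta)}{\rho_M(\theta)}
=1+s\phi+\min_{x\in\R}\Big(s\phi'x+\frac{g''+g}{2g}x^2\Big)+O(s^3)
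=1+s\phi-\frac{s^2}{2}\frac{g\phi'^2}{g''+g}+O(s^3).
\end{align*}
This is \eqref{rho2}. Substituting it into \eqref{dq} gives \eqref{second}.
\end{proof}

In \eqref{second}, $pN$ is the loss in Minkowski's inequality for integrals and $E$ is the gain in \eqref{incl}. We compare them through an eigenvalue problem that involves no curvature. For $K\in\K_o^2$, let $w=g^{1-p}$ and
\begin{align*}
\Lambda(K)=\min\Big\{\int wZ'^2d\theta:\ Z\in H^1(S^1),\ \int wZ^2d\theta=1,\ \int wZ\,d\theta=0\Big\}.
\end{align*}
Since $w$ depends continuously on $K$ in the uniform norm, $\Lambda$ is continuous on $\K_o^2$. We need the following sign argument of Sturm-Hurwitz type.

\begin{lem}\label{sturm}
Let $m$ be a positive continuous function on $S^1$ with $\int mu\,d\theta=o$. Let $\phi$ be bounded, not almost everywhere constant, nondecreasing on an arc and nonincreasing on the complementary arc. Then $\int m\phi u\,d\theta\neq o$.
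\end{lem}

\begin{proof}
Let $c$ be the mean of $\phi$ with respect to $m\,d\theta$. Up to a null set, $\{\phi>c\}$ is an arc $I$, and both $I$ and its complement have positive length. Choose an affine function $a\cdot u+b$ which is positive inside $I$ and negative outside its closure. Then
\begin{align*}
0<\int m(\phi-c)(a\cdot u+b)\,d\theta=a\cdot\int m\phi u\,d\theta.\qquad\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{spectral}
If $K\in\K_o^2$ is centered, then $\Lambda(K)>p$.
\end{lem}

\begin{proof}
We first show that $\Lambda(K)\neq p$. Suppose that $\Lambda(K)=p$, and let $Z$ be a minimizer. Then
\begin{align}\label{ode}
(wZ')'=-pwZ,
\end{align}
and $Z\in C^{1,1}$ because $w$ is Lipschitz. The zeros of $Z$ are simple, and $Z$ changes sign. It has exactly two nodal arcs. Indeed, if it had more, a nontrivial combination of its restrictions to two of them would have $w$-mean zero and Rayleigh quotient $p$. This combination would solve \eqref{ode} and vanish on an arc, which is impossible.

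Define
\begin{align*}
\phi=pg'Z-gZ'=-g^{q}(g^{-p}Z)'.
\end{align*}
Then $\int g^{-q}\phi\,d\theta=0$. Also $\phi$ does not vanish almost everywhere, since $Z$ changes sign and so is not a multiple of $g^p$. Hence $\phi$ is not constant. By \eqref{ode},
$(gZ')'=(g^pwZ')'=pg'Z'-pgZ$, and therefore
\begin{align*}
\phi'=pZ\,(g''+g)
\end{align*}
as measures. So $\phi$ is nondecreasing on one nodal arc of $Z$ and nonincreasing on the other.

Let $\ell=a\cdot u$ with $a\in\R^2$. Using $w'=(1-p)g^{-p}g'$ and integrating by parts,
\begin{align*}
\int g^{-p}\phi\,\ell\,d\theta=\int\Big(\frac p{1-p}w'Z-wZ'\Big)\ell\,d\theta
=-\frac1{1-p}\int w\,(Z'\ell+pZ\ell')\,d\theta.
\end{align*}
The last integral is zero, as one sees by testing \eqref{ode} with $\ell'$ and using $\ell''=-\ell$. Thus $\int g^{-p}\phi u\,d\theta=o$. By \eqref{centered}, this contradicts Lemma \ref{sturm} with $m=g^{-p}$.

Now let $K_s=(1-s)B+sK$ for $0\leq s\leq1$. By Corollary \ref{cont}, $\Lambda(K_s-z_q(K_s))$ is continuous in $s$. We have just shown that it never equals $p$, and at $s=0$ it equals $\Lambda(B)=1>p$. Hence $\Lambda(K)>p$.
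\end{proof}

\begin{lem}\label{coercive}
Let $\mathcal F\subseteq\K_o^2$ be a compact family of centered bodies. There is $c>0$ such that, for every smooth $M\in\mathcal F$ and every $\eta\in C^\infty(S^1)$,
\begin{align*}
\frac{d^2}{ds^2}\Big|_{s=0}\tV_q(M_s)^{\frac1q}\leq-c\min_{\lambda\in\R}\int_{S^1}(\eta-\lambda h_M)^2dS_M.
\end{align*}
\end{lem}

\begin{proof}
By compactness and Lemma \ref{spectral}, there are $a,b>0$ and $\Lambda_0>p$ such that $aB\subseteq M\subseteq bB$ and $\Lambda(M)\geq\Lambda_0$ for all $M\in\mathcal F$.

We use the notation of Lemma \ref{gap}. Since $g^{-q}(\phi-\bar\phi)$ has integral zero, there is a smooth periodic $Z$ with
\begin{align*}
(g^{-p}Z)'=-g^{-q}(\phi-\bar\phi),\qquad\text{that is,}\qquad\phi-\bar\phi=pg'Z-gZ'.
\end{align*}
After adding a multiple of $g^p$ to $Z$, we may assume $\int wZ\,d\theta=0$. Put
\begin{align*}
A=\int g^{-p}(g''+g)Z^2d\theta,\qquad D=\int w\,(Z'^2-pZ^2)\,d\theta.
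\end{align*}
Integration by parts gives $\int g^{-p}Z\phi'\,d\theta=N$, and also
\begin{align*}
N&=\int\big(p^2g^{-q}g'^2Z^2-pg^{-p}g'(Z^2)'+wZ'^2\big)d\theta\\
&=\int\big(pg^{-p}g''Z^2+wZ'^2\big)d\theta=pA+D.
\end{align*}
From $\phi'^2/(g''+g)\geq2pZ\phi'-p^2(g''+g)Z^2$ we obtain
\begin{align}\label{END}
E\geq2pN-p^2A=pN+pD.
\end{align}

By the definition of $\Lambda$, we have $D\geq(1-p/\Lambda_0)\int wZ'^2d\theta$ and
\begin{align*}
N=\int w\Big(p\frac{g'}gZ-Z'\Big)^2d\theta\leq2\Big(\frac{pb^2}{a^2}+1\Big)\int wZ'^2d\theta.
\end{align*}
Thus \eqref{END} gives $pN-E\leq-c_1N$, where $c_1>0$ depends only on $\mathcal F$ and $q$. Finally, by \eqref{polar},
\begin{align*}
N=\int_{\partial M}\big(\eta(\nu)-\bar\phi\,h_M(\nu)\big)^2\frac{|x|^{q-2}}{h_M(\nu)}\,d\mathcal H^1
\geq b^{q-3}\int_{S^1}(\eta-\bar\phi\,h_M)^2dS_M.
\end{align*}
The lemma now follows from \eqref{second}.
\end{proof}

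\begin{remark}
The passage from $\phi$ to $Z$ is the duality of the $L^2$ method, as used for example by Kolesnikov and Milman \cite{KM}. The idea of excluding an eigenvalue along a deformation goes back to Hilbert's proof of the Brunn-Minkowski inequality.
\end{remark}

We can now prove the Brunn-Minkowski inequality for $F$.

\begin{thm}\label{BMF}
If $K,L\in\K^2$, then
\begin{align*}
F(K+L)\geq F(K)+F(L),
\end{align*}
with equality if and only if $K$ and $L$ are homothetic.
\end{thm}

\begin{proof}
For $0\leq t\leq1$, let $K_t=(1-t)K+tL$ and $f(t)=F(K_t)$. Let $\delta(t)$ be the squared distance in $L^2(S_{K_t})$ from $h_L-h_K$ to the span of $h_{K_t}$ and the coordinate functions $v_1,v_2$. These three functions are linearly independent in $L^2(S_{K_t})$, because $\int v\,dS_{K_t}=o$, $\int h_{K_t}dS_{K_t}>0$, and $S_{K_t}$ is not concentrated on a line. So $\delta(t)$ is a quotient of Gram determinants and is continuous in $(K,L,t)$.

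Suppose first that $K$ and $L$ are smooth. The function $G(t,z)=\tV_q(K_t-z)^{1/q}$ is smooth for $z\in\inte K_t$. By Lemma \ref{negdef} and the implicit function theorem, $z(t)=z_q(K_t)$ is smooth. Since $\nabla_zG(t,z(t))=o$,
\begin{align*}
f''(t)=\frac{d^2}{ds^2}\Big|_{s=0}G\big(t+s,z(t)+sz'(t)\big).
\end{align*}
The right side is the second derivative in Lemma \ref{coercive} for $M=K_t-z(t)$ and $\eta(v)=h_L(v)-h_K(v)-z'(t)\cdot v$. Hence $f''(t)\leq-c\,\delta(t)$, and
\begin{align}\label{deficit}
f\Big(\frac12\Big)-\frac{f(0)+f(1)}2\geq\frac c2\int_0^1\min\{t,1-t\}\,\delta(t)\,dt.
\end{align}

In general, approximate $K$ and $L$ by smooth bodies $K^j$ and $L^j$. The bodies $K^j_t$ and $K_t$, for all $j$ and $t$, form a compact subset of $\K^2$. By Corollary \ref{cont}, one constant $c$ serves for all $j$. So \eqref{deficit} holds for $K$ and $L$, which proves the inequality.

If equality holds, then $\delta(t)=0$ for some $t\in(0,1)$. In the plane, $S_{K_t}=(1-t)S_K+tS_L$. Hence there are $\lambda\in\R$ and $b\in\R^2$ such that
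\begin{align*}
(1-\lambda t)\,h_L(v)=\big(1+\lambda(1-t)\big)h_K(v)+b\cdot v
\end{align*}
on the supports of $S_K$ and of $S_L$. The two coefficients cannot both vanish. Integration against $S_K$ shows that they are both nonzero and have the same sign. Thus $h_L=h_{K'}$ on both supports, for a homothetic copy $K'$ of $K$. A convex body is the intersection of its supporting half-planes whose normals lie in the support of its surface area measure. Therefore $L=K'$. Conversely, homothetic bodies clearly give equality.
\end{proof}

Theorem \ref{main2} is the following consequence.

\begin{cor}
If $K,L\in\K_o^2$ and $K+L$ is centered, then \eqref{BM} holds, with equality if and only if $K$ and $L$ are dilates.
\end{cor}

\begin{proof}
By Theorem \ref{BMF},
\begin{align*}
\tV_q(K+L)^{\frac1q}=F(K+L)\geq F(K)+F(L)\geq\tV_q(K)^{\frac1q}+\tV_q(L)^{\frac1q}.
\end{align*}
Equality forces $K$ and $L$ to be homothetic and centered, hence dilates by Theorem \ref{unique}. The converse follows from homogeneity.
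\end{proof}

The corresponding Minkowski-type inequality is as follows.

\begin{thm}\label{MI}
If $K\in\K_o^2$ is centered and $L\in\K^2$, then
\begin{align*}
\tV_{1,q}(K,L)\geq F(K)^{q-1}F(L),
\end{align*}
with equality if and only if $K$ and $L$ are homothetic.
\end{thm}

\begin{proof}
Let $K_t=(1-t)K+tL$ and $z_t=z_q(K_t)$, so that $z_t\to o$ as $t\to0$. For small $t$, Lemma \ref{var} gives
\begin{align*}
F(K_t)^q-F(K)^q&\leq\tV_q(K_t-z_t)-\tV_q(K-z_t)\\
&=q\int_0^t\int_{S^1}(h_L-h_K)\,d\tC_{1,q}(K_s-z_t,\cdot)\,ds.
\end{align*}
By weak continuity,
\begin{align*}
\limsup_{t\to0^+}\frac{F(K_t)-F(K)}t\leq F(K)^{1-q}\,\tV_{1,q}(K,L)-F(K).
\end{align*}
By Theorem \ref{BMF}, $F(K_t)$ is concave in $t$. Hence the left side is at least
\begin{align*}
2\big(F(K_{1/2})-F(K)\big)\geq F(L)-F(K),
\end{align*}
and this last inequality is strict unless $K$ and $L$ are homothetic. For homothetic bodies, equality follows from \eqref{centered}.
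\end{proof}

\section{Solvability and continuity}

We keep $n=2$ and $1<q<2$, and prove Theorem \ref{main3} in two parts. Two estimates are used in both. First, if $\mu\in\mathcal M$ and $L\in\K_o^2$, then $h_L(v)\geq\max\{x\cdot v,0\}$ for $x\in L$, and so
\begin{align}\label{radius}
\int_{S^1}h_L\,d\mu\geq c_\mu\max_{x\in L}|x|,\qquad
c_\mu=\frac12\min_{|u|=1}\int_{S^1}|u\cdot v|\,d\mu(v)>0.
\end{align}
Second, H\"older's inequality gives
\begin{align}\label{area}
\tV_q(L)\leq\pi^{1-\frac q2}V(L)^{\frac q2}.
\end{align}

\begin{thm}\label{solve}
For each $\mu\in\mathcal M$ there is exactly one $K\in\K_o^2$ with $\tC_{1,q}(K,\cdot)=\mu$.
\end{thm}

\begin{proof}
Let $\lambda$ be the infimum of $\int h_L\,d\mu$ over $L\in\K^2$ with $F(L)=1$. Both functionals are translation invariant, so we may take a minimizing sequence of centered bodies. By \eqref{radius} it is bounded, and by \eqref{area} its areas are bounded away from zero. Blaschke's selection theorem and Corollary \ref{cont} give a centered minimizer $K\in\K_o^2$, and $\lambda>0$.

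For $f\in C(S^1)$ and small $|t|$, put $L_t=[h_K+tf]$. Then
\begin{align*}
\int(h_K+tf)\,d\mu\geq\int h_{L_t}\,d\mu\geq\lambda F(L_t)\geq\lambda\tV_q(L_t)^{\frac1q},
\end{align*}
with equality throughout at $t=0$. Differentiating by Lemma \ref{var}, we get $\mu=\lambda\,\tC_{1,q}(K,\cdot)$. As $q\neq1$, a dilate of $K$ is a solution.

Let $K$ and $L$ be two solutions. By \eqref{centered}, both are centered. By Theorem \ref{MI},
\begin{align*}
F(L)^q=\tV_{1,q}(L,L)=\tV_{1,q}(K,L)\geq F(K)^{q-1}F(L),
\end{align*}
so $F(L)\geq F(K)$. Exchanging $K$ and $L$ shows that $F(K)=F(L)$ and that equality holds above. Hence $L$ is a translate of $K$. Both are centered, so $K=L$.
\end{proof}

\begin{thm}
If $\mu_i,\mu\in\mathcal M$ and $\mu_i\to\mu$ weakly, then $K_{\mu_i}\to K_\mu$.
\end{thm}

\begin{proof}
Write $K_i=K_{\mu_i}$ and $R_i=\max_{x\in K_i}|x|$. The functions $u\mapsto\int|u\cdot v|\,d\mu_i(v)$ are uniformly Lipschitz and converge pointwise, so $c_{\mu_i}\geq c$ for some $c>0$. By \eqref{radius},
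\begin{align*}
cR_i\leq\int h_{K_i}\,d\mu_i=\tV_q(K_i)\leq\pi R_i^q.
\end{align*}
Since $q>1$, the numbers $R_i$ and $\tV_q(K_i)$ are bounded away from zero. By \eqref{area}, so are the areas. Theorem \ref{MI} with $L=B$ gives $\mu_i(S^1)\geq F(K_i)^{q-1}F(B)$. Hence $\tV_q(K_i)$, and with it $R_i$, is bounded from above.

Thus every subsequence has a further subsequence converging to some $K\in\K^2$. By Corollary \ref{cont}, $K$ is centered, so $K\in\K_o^2$. By Lemma \ref{var}, $\tC_{1,q}(K,\cdot)=\mu$, and Theorem \ref{solve} gives $K=K_\mu$.
\end{proof}

\section{Counterexamples}\label{counter}

For a convex body $K\subset\R^d$, write $J_d(K)=\int_K|x|^{q-d}dx$. By \eqref{dq}, this is a constant multiple of $\tV_q(K)$ when $o\in\inte K$. It is continuous under translations.

\begin{remark}
Some condition on the position is needed in Theorem \ref{main2}. Let $1<q<2$. The triangles $T_\tau=\{|x_2|\leq\varepsilon(x_1+\tau),\ x_1\leq1\}$, $\tau>0$, depend linearly on $\tau$ under Minkowski addition. As $\varepsilon\to0$,
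\begin{align*}
\frac{J_2(T_\tau)}{2\varepsilon}\to\int_{-\tau}^1(x+\tau)|x|^{q-2}dx=\frac1q+\frac{\tau}{q-1}+\frac{\tau^q}{q(q-1)}.
\end{align*}
The $q$-th root of the limit is strictly convex for small $\tau>0$. So \eqref{BM} fails for two such triangles when $\varepsilon$ is small.
\end{remark}

\begin{lem}\label{base}
Let $q>1$ and $d>q+1$. There are $K_0,L_0\in\K_o^d$ with
\begin{align}\label{fail}
J_d(K_0+L_0)^{\frac1q}<J_d(K_0)^{\frac1q}+J_d(L_0)^{\frac1q}.
\end{align}
\end{lem}

\begin{proof}
Write $x=(x',x_d)$, and let $\omega$ be the volume of the unit ball of $\R^{d-1}$. Since $d>q+1$, the number $A=\int_{\{|x'|\leq1\}}|x|^{q-d}dx$ is finite. For $\varepsilon>0$ put
\begin{align*}
C=\{|x'|\leq\varepsilon x_d,\ x_d\leq2\},\qquad K_0=C-e_d,\qquad L_0=bC,
\end{align*}
where $b$ is defined by $\omega\varepsilon^{d-1}(2b)^q=q\varepsilon^qA$. As $\varepsilon\to0$, we have $b\to\infty$ and $\varepsilon^{-q}J_d(L_0)\to A$. Also
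\begin{align*}
K_0+L_0=\{|x'|\leq\varepsilon(x_d+1),\ x_d\leq2b+1\}.
\end{align*}

Fix $H\geq1$. After dilation by $1/\varepsilon$, the set $\{|x'|\leq\varepsilon(x_d+1),\ x_d\leq H\}$ lies in $\{|x'|\leq H+1\}$, and its indicator converges almost everywhere to that of $\{|x'|\leq1\}$. By dominated convergence, the integral of $|x|^{q-d}$ over this set is $\varepsilon^q(A+o(1))$. The case $H=1$ gives $\varepsilon^{-q}J_d(K_0)\to A$. The part of $K_0+L_0$ with $x_d>H$ contributes at most
\begin{align*}
\omega\varepsilon^{d-1}\Big(1+\frac1H\Big)^{d-1}\frac{(2b+1)^q}{q}=\varepsilon^q\Big(1+\frac1H\Big)^{d-1}(A+o(1)).
\end{align*}
As $H$ is arbitrary, $\limsup\varepsilon^{-q}J_d(K_0+L_0)\leq2A<2^qA$. So \eqref{fail} holds for small $\varepsilon$. It persists after a small translation of $L_0$ that moves the origin into its interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Take $d$, $K_0$ and $L_0$ from Lemma \ref{base}, and let $n=d+N$. For $P\in\K_o^d$ and $R>0$, define
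\begin{align*}
P^R=\operatorname{conv}\big((P\times\{o\})\cup(\{o\}\times RB^N)\big)\subset\R^d\times\R^N,
\end{align*}
where $B^N$ is the unit ball of $\R^N$. Let $K=K_0^R$ and $L=L_0^R$. Then
\begin{align*}
(K_0+L_0)^R\subseteq K+L\subseteq(K_0+L_0)\times\R^N.
\end{align*}
Since $q<d$, the constant $\kappa=\int_{\R^N}(1+|y|^2)^{(q-n)/2}dy$ is finite. For each $z\in\R^d$, monotone convergence gives
\begin{align}\label{lift}
\lim_{R\to\infty}J_n(K-z)=\int_{(K_0-z)\times\R^N}|x|^{q-n}dx=\kappa J_d(K_0-z).
\end{align}
The same holds for $L$ and $L_0$, and for $K+L$ and $K_0+L_0$.

The centroids of $K$, $L$ and $K+L$ lie in $\R^d$ by symmetry. They do not depend on $R$, since changing $R$ is a linear map fixing $\R^d$. Choose $a,b>0$ with $aB^d\subseteq K_0,L_0\subseteq bB^d$. Each of $K$, $L$ and $\frac12(K+L)$ lies between $(aB^d)^R$ and $(bB^d)^R$, whose volumes have ratio $(b/a)^d$. The mean length of the $\R^d$-component over $(bB^d)^R$ is $bd/(n+1)$. So each of these three bodies has its centroid within distance $(b/a)^dbd/(n+1)$ of the origin.

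For all large $n$, therefore, \eqref{fail} remains true with $K_0-c(K)$ and $L_0-c(L)$ on the right, and with either $K_0+L_0-c(K)-c(L)$ or $K_0+L_0-c(K+L)$ on the left. Fix such an $n$. By \eqref{lift}, the bodies $K-c(K)$ and $L-c(L)$ have the required properties when $R$ is large.
\end{proof}

\end{document}
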